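\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sc}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dep}{\mathbf{d}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\ta}{\tilde{a}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\title{Quantum Speedups for Collision Detection are at Most Quadratic\\
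on Every Instance Under the Birthday Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How much faster can one find a collision in a hash function if one knows its
structure and also has a quantum computer? Knowing the structure of
$f\colon[n]\to[n]$ means knowing its functional graph up to a relabeling of the
vertices. Ben-Eliezer, Grossman, Rozho\v{n}, and T\v{e}tek showed that, under
the birthday threshold, such knowledge saves a classical algorithm only a
logarithmic factor over one fixed procedure, the all-scales algorithm. Their
result leaves room for structure that gives a quantum attacker an exponential
advantage.

We show that the largest possible advantage is quadratic, up to logarithmic
factors. If the classical all-scales algorithm needs more than $T$ rounds on
$f$, where $T=O(\sqrt{n/\log n})$, then every $q$-query quantum algorithm, even
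one designed for $f$, finds a collision in a random relabeling of $f$ with
probability $O(q^2\log(2q)/T)$. Grover search shows that this tradeoff is
nearly tight. No assumption is made on the in-degrees, paths, or cycles of $f$.
In particular, for every function that compresses by at least one bit, a
structure-aware quantum attack with $q$ queries implies that the all-scales
algorithm succeeds with $\widetilde O(q^2)$ classical queries.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $f\colon[n]\to[n]$ be given as a black box. A \emph{collision} is a pair
$x\ne y$ with $f(x)=f(y)$. When $f$ is random, the cost of finding one is
$\Theta(n^{1/2})$ classical queries or $\Theta(n^{1/3})$ quantum queries
\cite{BHT98,Zha15}. A particular function can be far weaker. Because the outputs
of $f$ can be fed back into it, the weakness may be hidden anywhere in its
functional graph, for example in rare paths that merge after many steps.

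Classically, it helps very little to be told what the weakness is. The
\emph{all-scales algorithm} of Ben-Eliezer, Grossman, and Naor \cite{BGN} runs
walks of lengths $1,2,4,\dots$ side by side and knows nothing about $f$.
Ben-Eliezer, Grossman, Rozho\v{n}, and T\v{e}tek \cite{BGRT} proved that a
variant of it is within a factor $O(\log n)$ of every classical algorithm that
knows the unlabeled graph of $f$, whenever the latter needs
$O(\sqrt{n/\log n})$ queries. In this sense a hash function cannot carry a
purely structural backdoor.

For quantum attackers it is not clear that anything similar holds. Quantum
algorithms can gain exponentially from graph structure, even in randomly labeled
graphs of bounded degree \cite{CCDFGS03,BCGKPW20}. Simon's problem \cite{Sim97}
shows that they can also gain exponentially in collision finding. We prove that,
under the birthday threshold, knowledge of the structure and quantum queries
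\emph{together} give no more than the quadratic speedup of Grover search, up to
logarithmic factors.

\subsection{Structure-aware quantum algorithms}

For $\pi\in S_n$ let $f^\pi:=\pi^{-1}\circ f\circ\pi$. Following the model of
unlabeled instance optimality \cite{GKN20,BGN}, a \emph{structure-aware}
algorithm may depend on $f$ in any way, but its oracle is $f^\pi$ for an unknown
$\pi$. We allow queries in superposition and we allow errors. Probabilities
include a uniformly random choice of $\pi$, so our bounds also apply to
algorithms that must work for the worst labeling.

We measure the classical difficulty of $f$ by the all-scales algorithm, which is
described in \cref{subsec:allscales}. One round of it costs $O(\log n)$ queries.

\begin{definition}
\label{def:hard}
A function $f$ is \emph{$T$-hard} if the all-scales algorithm finds a collision
in $f$ within $T$ rounds with probability less than $3/4$.
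\end{definition}

\subsection{Our result}

\begin{theorem}
\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let
$f\colon[n]\to[n]$ be $T$-hard, where $T\le c\sqrt{n/\log n}$. Then every quantum
algorithm that makes $q\ge1$ queries to $f^\pi$, for a uniformly random $\pi$,
outputs a collision with probability at most
\[
   C\cdot\frac{q^2\log(2q)}{T}.
\]
\end{theorem}

Thus the failure of a single classical algorithm on $f$ implies a lower bound
against all quantum algorithms. In the other direction, a quantum attack implies
a classical one. Below, $\widetilde O$ hides powers of $\log n$.

\begin{corollary}
\label{cor:main}
Suppose that a structure-aware quantum algorithm finds a collision in $f^\pi$
with $q$ queries and probability at least $1/2$. Then the all-scales algorithm
finds one with probability at least $3/4$ within
\begin{enumerate}
\item[(a)] $O(q^2\log(2q)\log n)$ queries, if $q^2\log(2q)\le c'\sqrt{n/\log n}$
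for a suitable constant $c'>0$;
\item[(b)] $\widetilde O(q^2)$ queries for every $q$, if the image of $f$ has size
at most $n/2$;
\item[(c)] $\widetilde O(q^4)$ queries for every $q$ and every $f$.
\end{enumerate}
\end{corollary}

\Cref{thm:main} is tight up to logarithmic factors. Let $f$ consist of $n-m$ fixed
points and $m$ leaves that point to distinct fixed points. Every collision
contains a leaf, so classical algorithms need $\Omega(n/m)$ queries, and $f$ is
$\Omega(n/(m\log n))$-hard. Grover search \cite{Gro96} for a point with
$f(x)\ne x$ finds a collision with $O(q)$ queries and probability
$\Omega(q^2m/n)$, for every $q\le\sqrt{n/m}$.

We derive \cref{thm:main} from a stronger statement. A quantum algorithm with too
few queries cannot even tell that $f$ has collisions.

\begin{theorem}
\label{thm:indist}
Let $f$ be $T$-hard, where $T\le c\sqrt{n/\log n}$. For every $q\ge1$ there is a
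permutation $g$ of $[n]$ such that every $q$-query quantum algorithm
$\mathcal A$ satisfies
\[
 \sqrt{\Pr[\mathcal A\text{ accepts }f^\pi]}
 \;\le\;\sqrt{\Pr[\mathcal A\text{ accepts }g^\pi]}
 +O\Bigl(\sqrt{q^2\log(2q)/T}\Bigr).
\]
\end{theorem}

\paragraph{Cryptographic interpretation.}
Suppose that the designer of a compressing hash function chooses its functional
graph and has a quantum computer, while the public has only classical queries.
By \cref{cor:main}(b), if the function has $k$ bits of collision security against
one fixed public attack, then it has $k/2-O(\log\log n)$ bits against every
attack of the designer. This is a statement about queries and unlabeled
structure. It says nothing about trapdoors that depend on the labels.

\subsection{Technical overview}

The classical proof in \cite{BGRT} reasons about the walks that a competitor has
explored. A quantum competitor has no such transcript. It can start walks in
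superposition, erase their middle parts, and uncompute them. We use the
compressed permutation oracle \cite{Car25,CM26} as a substitute. It represents
$\pi$ by a superposition of small databases of labeled vertices.

The usual way to use a compressed oracle is to bound, for every database, the
chance that the next query creates a collision. That fails here, since a database
may hold a walk that is one step away from a collision. We must show that long
walks are expensive, and that the algorithm cannot tell in advance which of them
are worth the expense.

\paragraph{Territories.}
The \emph{territory} of a vertex is an initial part of its walk. It ends before
the walk repeats a vertex or becomes too easy for other walks to hit. If $f$ is
$T$-hard, then territories are rarely short and are rarely entered by a random
walk (\cref{lem:classical}). This is our only use of the hypothesis.

\paragraph{The ideal oracle.}
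We compare the real execution with an ideal one in which every walk runs on a
private path. Each private path carries a hidden \emph{seed}, which names a
starting vertex in $f$. The ideal oracle never reads the seeds, so they remain
exactly uniform. Placing each path at its seed turns an ideal state into a real
one, except where the placed walks conflict.

\paragraph{Removing conflicts gradually.}
Deleting a walk as soon as it is started would ignore the cost of walking.
Deleting it just before the conflict would charge us each time the algorithm
computes and uncomputes that one step. We therefore reduce its amplitude a little
at each step. Short cycles complicate this: an algorithm can discard the starts
that lie on them, and it can keep this information after erasing the walk. We
measure progress by a \emph{depth operator} that accounts for such information.
The resulting damping rate is the reciprocal of the classical cost of one walk at
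the relevant scale, up to a constant (\cref{lem:ramp}).

\paragraph{Priority.}
The damping operators of different scales do not commute. We order the walks by
their seeds and require each to avoid the territories of the earlier ones. Each
walk is then damped once, at a single scale. The same order lets us recover the
ideal configuration from the real database. Hence the map from ideal states to
real states is a contraction, and the errors of the individual queries add up.

\subsection{Related work}

\paragraph{Instance optimality.}
The notion is due to Fagin, Lotem, and Naor \cite{FLN03}, and its unlabeled form
to Grossman, Komargodski, and Naor \cite{GKN20}. The works closest to ours are
\cite{BGN,BGRT}, which concern classical competitors. We take from them the model
and the all-scales algorithm. Our territories and priority rule play roles
similar to the protected prefixes and the oldest-first rule of \cite{BGRT}, but
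we use none of the theorems of these papers.

\paragraph{Quantum collision finding.}
Tight bounds are known for two-to-one functions \cite{BHT98,AS04} and random
functions \cite{Zha15}. Balogh, Eaton, and Song \cite{BES18} study independent
non-uniform outputs. Peng, Hou, and Dong \cite{PHD26} determine the complexity
for every prescribed list of bounded preimage sizes. In these settings inputs and
outputs are randomized independently, so iterating the function gives no
advantage. Conjugation preserves the whole functional graph, and the preimage
sizes no longer determine the complexity.

\paragraph{Symmetry and quantum speedups.}
Problems invariant under all permutations of the input positions have at most
polynomial quantum speedups \cite{AA14,Cha19}, as do graph properties in the
adjacency matrix model \cite{BCGKPW20}. These results do not apply to
conjugation, which acts on positions and values together. The analogous symmetry
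for adjacency lists permits exponential speedups \cite{BCGKPW20}.

\paragraph{Compressed oracles.}
Compressed oracles were introduced by Zhandry \cite{Zha19} and applied to hash
chains of a random function in \cite{CFHL21}. The permutation version is due to
Carolan \cite{Car25}. Its soundness bound, proved by Carolan and Majenz
\cite{CM26}, is the one external theorem in our proof. Comparing two oracle
evolutions through an approximately intertwining map is an established method;
see \cite{Car25,PHD26}. Our treatment of short cycles is motivated by
variable-time search \cite{Amb10}, and inequality \eqref{eq:union} is a variant
of the quantum union bound \cite{Sen12,Gao15}.

\subsection{Organization}

\Cref{sec:prelim} fixes notation. \Cref{sec:reduction} passes to a database oracle
and constructs the territories. \Cref{sec:coupling} contains the main argument,
and \cref{sec:finish} derives the theorems. \Cref{sec:open} lists open problems.
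One routine proof is deferred to Appendix~\ref{app:db}.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are to base $2$. We write $a\lesssim b$ for $a=O(b)$ with an absolute
constant. A \emph{contraction} is a linear map of norm at most one. We call the
arguments of $f^\pi$ \emph{labels} and the arguments of $f$ \emph{vertices}, so
that $\pi$ maps labels to vertices. A quantum query is
$\ket{x,b}\mapsto\omega^{b f^\pi(x)}\ket{x,b}$, where $\omega=e^{2\pi i/n}$. This
is equivalent to the usual additive query. We assume that algorithms are unitary
until a final projective measurement.

\paragraph{Walks.}
Write $v[j]:=\{v,f(v),\dots,f^j(v)\}$, and let $\rho(v)$ be the number of steps
after which the walk from $v$ first repeats a vertex.

\begin{observation}
\label{obs:witness}
A walk that repeats a vertex exhibits a collision, unless it starts on a cycle.
Two walks that share a vertex exhibit a collision, unless one contains the start
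of the other.
\end{observation}

\begin{proof}
In the first case, the walk enters its cycle at a vertex with two predecessors.
In the second, take the first vertex of one walk that lies on the other. It is
neither start, so it has a predecessor on each walk, and these are different.
\end{proof}

\subsection{The all-scales algorithm}
\label{subsec:allscales}

We use the original version of \cite{BGN}. There is one walker for each
$i=0,\dots,\lceil\log n\rceil$. Walker $i$ picks a uniform start, follows $f$ until
it has made $2^i$ steps or its current walk repeats a vertex, and then begins
again. All starts are independent. In one round each walker makes one step. The
algorithm stores all edges it sees and reports a collision once two of them have
the same head. Its success probability is the same on $f$ and on every $f^\pi$.

\subsection{The compressed permutation oracle}

A \emph{database} is a partial injection $D$ from labels to vertices. Databases
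form an orthonormal basis. For a label $x$, let
\[
 a_x^\dagger\ket D:=\frac1{\sqrt{n-|D|}}\sum_{v\notin\operatorname{im}D}
 \ket{D\cup\{(x,v)\}}
\]
if $x$ is absent from $D$, and $a_x^\dagger\ket D:=0$ otherwise. Let $\Pi_x$ project
onto the databases from which $x$ is absent. The \emph{compression}
\begin{equation}
\label{eq:comp}
 C_x:=1-\Pi_x-a_x^\dagger a_x+a_x+a_x^\dagger
\end{equation}
is the unitary that exchanges $\ket D$ and $a_x^\dagger\ket D$ for each such $D$
and fixes the orthogonal complement. For a vertex $w$, define $C^w$ in the same
way, with the roles of labels and vertices exchanged.

A forward query to $\pi$ at $x$ exchanges a blank symbol $\bot$ with $\pi(x)$ in a
response register. Its compressed version is $C_x\Lambda_xC_x$, where $\Lambda_x$
exchanges $\bot$ with $D(x)$, and does nothing if $x$ is absent. Inverse queries
are symmetric. The database starts empty.

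\begin{theorem}[Carolan and Majenz \cite{CM26}; stated in this form in
{\cite[Section 2.1]{PHD26}}]
\label{thm:CM}
Consider an algorithm with $k\le\sqrt n$ forward and inverse queries. Its final
state with a uniformly random permutation of $[n]$ and its final state with the
compressed oracle are within trace distance $O(k/\sqrt n)$.
\end{theorem}

\section{Reduction to databases and territories}
\label{sec:reduction}

Fix the number $q$ of queries. Let $Q$ be the power of two with $3q\le Q<6q$. The
\emph{scales} are $\Sc:=\{1,2,4,\dots,Q\}$, and $L:=|\Sc|=O(\log(2q))$. We assume
throughout that $2Q\le\sqrt n$.

\paragraph{The database run.}
For a vertex $w$, let $\Omega^w_b$ multiply a database by $\omega^{by}$ if $w$ has
label $y$, and by $1$ if $w$ has no label. Define the \emph{extension} $U_{x,b}$ as
follows. It is the identity if $x$ is absent. If $D(x)=v$ and $f(v)=v$, it
multiplies by $\omega^{bx}$. If $D(x)=v$ and $w:=f(v)\ne v$, it applies
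$C^w\Omega_b^wC^w$. This operator is unitary, because it never changes $D(x)$.

In the \emph{database run} of an algorithm on $f$, each query is replaced by
$C_xU_{x,b}C_x$, controlled by the query registers. We call each of the three
factors a \emph{step}. The run has at most $Q$ steps, and its databases have size
at most $Q$. The next lemma follows from \cref{thm:CM} and is proved in
Appendix~\ref{app:db}.

\begin{lemma}
\label{lem:db}
The acceptance probabilities on $f^\pi$ and in the database run on $f$ differ by
$O(Q/\sqrt n)$.
\end{lemma}

\paragraph{Territory systems.}
The following data will control the database run.

\begin{definition}
A \emph{territory system} for $f$ consists of
\begin{itemize}
\item a union $Z$ of cycles of $f$, each of length at most $2Q$, such that
$M:=[n]\setminus Z$ is nonempty;
\item a map $\tau\colon M\to\{0,\dots,Q+1\}$ such that $w,f(w),\dots,f^{\tau(w)-1}(w)$
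are distinct, and $\tau(w)=0$ if $w$ lies on a cycle of length at most $2Q$.
\end{itemize}
The set $W(w)$ of these $\tau(w)$ vertices is the \emph{territory} of $w$.
\end{definition}

Let $\alpha:=|M|/n$. For $v\in Z$ let $\cyc(v)$ be the length of its cycle, and put
$\cyc(v):=\infty$ on $M$. With $v$ uniform in $[n]$, define
\[
 S(d):=\Pr[\cyc(v)>2d-2],\qquad \gamma(\ell):=\sum_{d=1}^{\ell}S(d).
\]
Then $S$ is nonincreasing, $S(1)=1$, and
$\max\{1,\alpha\ell\}\le\gamma(\ell)\le\ell$. One should think of $\gamma(\ell)$ as
the classical cost of one walk at scale $\ell$. For $\ell\in\Sc$ and independent
uniform $v,w\in[n]$, define
\begin{align*}
 u_\ell&:=\Pr[v\in M,\ \tau(v)\le\min\{2\ell,Q\}],\\
 p_\ell&:=\Pr[v,w\in M,\ v[2\ell]\cap W(w)\ne\emptyset],\\
 z&:=\Pr[v\in M,\ v[2Q]\cap Z\ne\emptyset].
\end{align*}

\begin{lemma}[Sparse territories]
\label{lem:classical}
Let $f$ be $T$-hard and not a permutation. Put $t:=T/640$, and assume that
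$t\ge LQ^2$ and $T\le c\sqrt{n/\log n}$ for a small enough constant $c$. Then $f$ has
a territory system such that, for all $\ell\in\Sc$,
\[
 u_\ell\le\frac{4\gamma(\ell)}t,\qquad
 p_\ell\le\frac{32\gamma(\ell)\gamma(Q)}{t^2},\qquad
 z\le\frac{4\gamma(Q)}t .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the union of all cycles of length at most $2Q$, and put
$m_\ell:=t/\gamma(\ell)\ge1$. For a vertex set $Y$ let
$h_\ell(Y):=\Pr[v\in M,\ v[2\ell]\cap Y\ne\emptyset]$. Call $Y$ \emph{light} if
$h_\ell(Y)\le1/m_\ell$ for all $\ell\in\Sc$. Let $\tau(w)\le Q+1$ be maximal such that
the first $\tau(w)$ vertices of the walk from $w$ are distinct and form a light
set.

A \emph{trial} consists of two batches of $\lceil m_\ell\rceil$ walks for each
$\ell\in\Sc$. These walks have independent uniform starts and stop after $8\ell$
steps or at a repeat. The expected length of one of them is
\[
 \sum_{j<8\ell}\Pr[\rho(v)>j]\le2\gamma(4\ell)\le8\gamma(\ell).
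\]
Hence the number of rounds in which the walker with cap $8\ell$ performs its part
of ten trials has mean at most $320t$ and variance at most $8Q\cdot320t$. By
Chebyshev's inequality, all ten trials finish within $T$ rounds, except with
probability $LQ/(40t)\le1/40$. Since $(3/4)^{10}+1/40<1/4$ and $f$ is $T$-hard, one
trial finds a collision with probability less than $1/4$. We show that a failure
of any of the three bounds contradicts this.

In each case we single out one batch. Call the trial \emph{degenerate} if there
are two walks with starts in $M$, at least one from this batch, such that one
contains the start of the other. For two walks of scales $\ell,\ell'$ this has
probability at most $9\alpha(\ell+\ell')/n$. As $m_\ell\le t$ and
$m_\ell\alpha\ell\le t$, the trial is degenerate with probability $O(Lt^2/n)$, which
is at most $1/10$ for small $c$. Outside this event, two such walks that share a
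vertex exhibit a collision, by Observation~\ref{obs:witness}.

Suppose that $u_\ell>4/m_\ell$, and single out the first batch of scale $\ell$. With
probability at least $1-e^{-4}$ it has a start $v\in M$ with
$\tau(v)\le\min\{2\ell,Q\}$. One possibility is that $\rho(v)\le\tau(v)$. Then $v$ is
not on a cycle, and its walk exhibits a collision. Otherwise $v[2\ell]$ is not
light, say at scale $\ell'$. With probability at least $1-e^{-1}$, a walk from $M$
in the second batch of scale $\ell'$ then meets it. So the trial succeeds with
probability greater than $1/4$.

Suppose that $z>4/m_Q$. With probability at least $1-e^{-4}$, some walk of scale $Q$
starts in $M$ and enters $Z$ within $2Q$ steps. It exhibits a collision within $4Q$
steps.

Finally, suppose that $p_\ell>32/(m_\ell m_Q)$. Single out the first batch of scale
$Q$, and let $w_1,w_2,\dots$ be its starts. The sum
$X:=\sum_{i:\,w_i\in M}m_\ell h_\ell(W(w_i))$ has independent terms in $[0,1]$ and
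mean at least $32$. So $X\ge16$ with probability at least $7/8$. If some set
$v[2\ell]$ meets the territories of two of these starts, then their walks share a
vertex within $3Q$ steps. If not, the vertices $v\in M$ for which $v[2\ell]$ meets
one of the territories have measure $X/m_\ell$. Given $X\ge16$, the second batch
of scale $\ell$ contains such a start with probability at least $1-e^{-16}$. Again
the trial succeeds with probability greater than $1/4$.
\end{proof}

\section{The coupling argument}
\label{sec:coupling}

Fix any function $f$ with a territory system, and define $\eta\ge0$ by
\begin{equation}
\label{eq:eta}
 \eta^2:=\sum_{\ell\in\Sc}\Bigl(\frac{u_\ell}{\gamma(\ell)^2}
   +\frac{LQ^2p_\ell}{\gamma(\ell)\gamma(Q)}\Bigr)+\frac{Q^2+LQ^3z}{n}.
\end{equation}
We define an \emph{ideal run} of the algorithm, which depends on $f$ only through
$Z$ and the restriction of $f$ to $Z$, and prove the following.

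\begin{proposition}[Coupling]
\label{prop:coupling}
There is a contraction $\Phi$, acting only on the oracle's register, such that the
final states $\psi_f$ of the database run and $\psi$ of the ideal run satisfy
$\norm{\psi_f-\Phi\psi}\lesssim Q\eta$.
\end{proposition}

\subsection{The ideal oracle}

Let $\Gamma$ be the disjoint union of the cycles in $Z$ and a ray
$0\to1\to2\to\cdots$. A \emph{particle} on a nonempty label set $Y$ is an injection
of $Y$ into one component of $\Gamma$. If the component is the ray, the image must
contain $0$. We speak of \emph{cyclic particles} and \emph{ray particles}. The
\emph{length} of a ray particle $\sigma$ is $|\sigma|:=1+\max_y\sigma(y)$.

Let $\mathcal P_Y$ be the Hilbert space whose orthonormal basis is the set of
particles on $Y$, and let $P$ be the projection onto ray particles. The ideal
oracle's register is
\[
 \bigoplus_{\mathcal Y}\ \bigotimes_{Y\in\mathcal Y}
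 \bigl(\mathcal P_Y\otimes L^2[0,1)\bigr),
\]
where $\mathcal Y$ ranges over families of disjoint nonempty label sets. It starts
with $\mathcal Y=\emptyset$. We use letters $A,B$ for the tensor factors, also call
them particles, and write $P^{(B)}$ for $P$ acting on $B$. Every particle lives in
its own copy of $\Gamma$.

The coordinate in $[0,1)$ is the particle's \emph{seed}. Split $[0,1)$ into $|M|$
equal intervals, assigned to the elements of $M$ in increasing order. The seed of
$B$ then determines a vertex $w_B\in M$.

If $x$ is absent, $\ta_x^\dagger$ adds a particle on $\{x\}$ in the state
\[
 \ket+:=\frac1{\sqrt n}\sum_{v\in Z}\ket{x\mapsto v}+\sqrt\alpha\,\ket{x\mapsto0},
\]
with the constant function $1$ in its seed register. If $x$ is present,
$\ta_x^\dagger$ gives zero. Define $\tC_x$ from $\ta_x$ as in \eqref{eq:comp}. It is
the identity when $x$ belongs to a particle with two or more labels.

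The ideal extension $\tU_{x,b}$ is the identity if $x$ is absent. Otherwise it acts
on the particle containing $x$, by the rule for $U_{x,b}$ with $\Gamma$ in place of
$f$. The compression at the successor position uses the uniform superposition
over all labels that are not otherwise in use in any particle. The seed is
carried along unchanged. Thus $\tU_{x,b}$ commutes with $P$ and depends on the other
particles only through their label sets.

In the ideal run, each query is replaced by $\tC_x\tU_{x,b}\tC_x$. All its states
have at most $Q$ labels and are \emph{constant as functions of the seeds}. We omit
the subscripts $x,b$ when the operators are controlled by the query registers.

\subsection{Depth and the cost of walking}

For a ray particle $\sigma$ and $d\ge|\sigma|$, let
\[
 \ket{\sigma,d}:=\frac1{\sqrt n}\sum_{v\in Z:\ \cyc(v)>2d-2}
   \ket{y\mapsto f^{\sigma(y)}(v)}\;+\;\sqrt\alpha\,\ket\sigma .
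\]
This describes a walk whose start is known only to avoid the cycles in $Z$ of
length at most $2d-2$. For fixed $d$, different pairs $(\sigma,v)$ give different
cyclic particles. Indeed, two different starts for the same particle would each
lie within $d-1$ steps after the other, which forces $\cyc(v)\le2d-2$. So the
vectors $\ket{\sigma,d}$ have disjoint supports and squared norm $S(d)$.

Let $\cF_d$ be the span of the vectors $\ket{\sigma,d}$ with $|\sigma|\le d$ and of all
particles on cycles of length at most $2d-2$. The difference
$\ket{\sigma,d}-\ket{\sigma,d+1}$ is supported on cycles of lengths $2d-1$ and $2d$.
Hence $\cF_1\subseteq\cF_2\subseteq\cdots$, and the union contains every particle.
Let $F_d$ project onto $\cF_d$, with $F_0:=0$. The \emph{depth operator} is
$\dep:=\sum_d d\,(F_d-F_{d-1})$. It preserves label sets. We have $\ket+\in\cF_1$ and
\begin{equation}
\label{eq:proj}
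 F_d\ket\sigma=\frac{\sqrt\alpha}{S(d)}\ket{\sigma,d}\quad\text{if }d\ge|\sigma|,
 \qquad F_d\ket\sigma=0\quad\text{otherwise}.
\end{equation}

On the queried particle, $\tU$ maps $\cF_d$ into $\cF_{d+1}$. To see this, write
$\ket{\sigma,d}$ as $\ket{\sigma,d+1}$ plus particles on cycles of length at most $2d$.
Cyclic particles stay on their cycles. In every term of $\ket{\sigma,d+1}$ the
positions $0,\dots,d$ are distinct, so $\tU$ acts on all terms alike and produces a
combination of vectors $\ket{\sigma',d+1}$. The same holds for
$\tU_{x,b}^\dagger=\tU_{x,-b}$. Thus each step raises the total depth by at most
one, and
\begin{equation}
\label{eq:depth}
 \text{the ideal run stays in the spectral subspace }\textstyle\sum_B\dep^{(B)}\le Q .
\end{equation}

For $\ell\in\Sc$ define the one-particle operators
\[
 R_\ell:=P\,r_\ell(\dep),\qquad N_\ell:=R_\ell^\dagger R_\ell,
 \qquad\text{where } r_\ell(d):=\min\{1,\gamma(d)/\gamma(\ell)\}.
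\]
Then $0\le N_\ell\le1$. Let $N_{\ge\ell}:=\sum_{\ell'\in\Sc,\,\ell'\ge\ell}N_{\ell'}$, and let
$P_{\ge\ell}$ project onto ray particles of length at least $\ell$.

\begin{lemma}[Damping operators]
\label{lem:ramp}
For every $\ell\in\Sc$ and $\lambda>0$:
\begin{enumerate}
\item[(a)] If $|h(d)|\le\min\{1,\lambda S(d)\}$ for all $d$, then
$\norm{Ph(\dep)}^2\le2\alpha\lambda$.
\item[(b)] $N_\ell P_{\ge\ell}=P_{\ge\ell}$. In particular, $P_{\ge\ell}\le N_\ell$.
\item[(c)] $\norm{R_\ell\ket+}=\sqrt\alpha/\gamma(\ell)$.
\item[(d)] On the queried particle, $[R_\ell,\tU]$ and $[N_\ell,\tU]$ have norm
$O(\sqrt\alpha/\gamma(\ell))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:proj}, $PF_dP$ is diagonal, with entry $\alpha/S(d)$ at $\sigma$ if
$d\ge|\sigma|$ and entry $0$ otherwise. So $P|h(\dep)|^2P$ is diagonal, with entries
$\alpha\sum_{d\ge|\sigma|}|h(d)|^2|I_d|$. Here $I_{|\sigma|}=(0,1/S(|\sigma|)]$, and
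$I_d=(1/S(d-1),1/S(d)]$ for larger $d$. For $\xi\in I_d$ we have $S(d)\le1/\xi$. Each
entry is therefore at most
$\alpha\int_0^\infty\min\{1,\lambda/\xi\}^2\,d\xi=2\alpha\lambda$.

(b) If $|\sigma|\ge\ell$, then by \eqref{eq:proj} the vector $\ket\sigma$ has
components only at depths $d\ge\ell$, where $r_\ell(d)=1$.

(c) This follows from $\ket+\in\cF_1$ and $r_\ell(1)=1/\gamma(\ell)$.

(d) Put $E_d:=F_d-F_{d-1}$. As $\tU$ changes the depth by at most one,
\[
 [r_\ell(\dep),\tU]=\sum_d\bigl(r_\ell(d+1)-r_\ell(d)\bigr)
   \bigl(E_{d+1}\tU E_d-E_d\tU E_{d+1}\bigr).
\]
The coefficient lies between $0$ and $S(d+1)/\gamma(\ell)$. So this commutator equals
$(h_1(\dep)K_1-h_2(\dep)K_2)/\gamma(\ell)$, where $K_1,K_2$ are contractions and
$0\le h_i\le S$. Since $P$ commutes with $\tU$, part (a) bounds $[R_\ell,\tU]$. The
same bound holds for $\tU^\dagger$, and together they bound $[N_\ell,\tU]$.
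\end{proof}

\begin{lemma}[Counting deep particles]
\label{lem:census}
Every state $\psi$ of the ideal run satisfies, for all $\ell\in\Sc$,
\begin{equation}
\label{eq:census}
 \Bigl\langle\psi,\sum_BN^{(B)}_{\ge\ell}\psi\Bigr\rangle
 \lesssim\frac{\alpha LQ^2}{\gamma(\ell)\gamma(Q)}.
\end{equation}
\end{lemma}

\begin{proof}
Consider first $\nu:=\ip\psi{\sum_BN_Q^{(B)}\psi}^{1/2}$. It is initially zero and is
unchanged by the algorithm's own unitaries. An extension commutes with the terms
of all particles except the queried one. By \cref{lem:ramp}(d), it raises $\nu$ by
$O(\sqrt\alpha/\gamma(Q))$. A compression $\tC_x$ commutes with the terms of all
particles except one on $\{x\}$. In the range of $\tC_x-1$, that particle is either
absent or in the state $\ket+$. By \cref{lem:ramp}(c), a compression raises $\nu$ by
at most $2\sqrt\alpha/\gamma(Q)$. Hence
\[
 \nu^2\lesssim\frac{\alpha Q^2}{\gamma(Q)^2}\le\frac{\alpha Q^2}{\gamma(\ell)\gamma(Q)}.
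\]
Next, $\gamma(d)\le d$ and $\gamma(Q)-\gamma(d)\le QS(d)$, so
\[
 0\le r_\ell(d)-r_Q(d)\le r_\ell(d)\bigl(1-r_Q(d)\bigr)
 \le\sqrt{\frac d{\gamma(\ell)}}\cdot\min\Bigl\{1,\frac{QS(d)}{\gamma(Q)}\Bigr\}.
\]
By \cref{lem:ramp}(a),
$(R_\ell-R_Q)^\dagger(R_\ell-R_Q)\le\frac{2\alpha Q}{\gamma(\ell)\gamma(Q)}\,\dep$. Thus
$N_\ell\le2N_Q+\frac{4\alpha Q}{\gamma(\ell)\gamma(Q)}\,\dep$. Sum over the particles
using \eqref{eq:depth}, and then over the at most $L$ scales $\ell'\ge\ell$.
\end{proof}

\subsection{The filter}

Fix the label sets and the seeds, and order the particles by increasing seed.
Ties have measure zero. For a particle $B$, let
\[
 \kappa_B:=\min\Bigl(\{\tau(w_B)\}\cup
 \{j\ge0: f^j(w_B)\in W(w_A)\text{ for an earlier ray particle }A\}\Bigr).
\]
This is the index of the first vertex that $B$ may not use. If $\kappa_B\le Q$, let
$\ell_B$ be the largest scale not exceeding $\max\{\kappa_B,1\}$, and define the
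\emph{gate}
\[
 G_B:=1-N^{(B)}_{\ell_B}.
\]
If $\kappa_B=Q+1$, put $\ell_B:=\infty$ and $N_\infty:=0$, so that $G_B=1$. The gate is a
contraction on $B$, controlled by the projections $P^{(A)}$ of the earlier
particles. It is applied whether or not $B$ is a ray particle.

The \emph{filter} $G$ applies the gates one after another, earliest first. It is a
contraction for each fixed choice of label sets and seeds. We write $G_{<B}$ and
$G_{>B}$ for its parts before and after $G_B$.

Call $B$ \emph{$\ell$-short} if $\tau(w_B)\le\min\{2\ell,Q\}$. Call a pair $(B,A)$ of
distinct particles \emph{$\ell$-close} if $w_B[2\ell]$ meets $W(w_A)$. For uniform
seeds these events have probabilities $u_\ell/\alpha$ and $p_\ell/\alpha^2$.

\begin{lemma}[Filter lemma]
\label{lem:filter}
The filter has the following properties.
\begin{enumerate}
\item[(a)] If $\psi$ is a state of the ideal run, then on the support of $G\psi$ every
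ray particle $B$ has length less than $\kappa_B$.
\item[(b)] For fixed label sets and seeds, every initial part $G'$ of the filter,
every particle $A$, and every vector $\phi$,
\[
 \norm{P^{(A)}_{\ge\ell}G'\phi}^2\le2\ip\phi{N^{(A)}_{\ge\ell}\phi}.
\]
\item[(c)] Let $\norm\phi\le1$, let $\phi$ be constant in the seeds, and suppose that
the queried label is present, in a particle $B$. If \eqref{eq:census} holds for
$\phi$ with the sum restricted to the other particles, then
\[
 \sum_{\ell\in\Sc}\frac{\alpha}{\gamma(\ell)^2}\,
 \norm{\one[\ell_B=\ell]\,G_{<B}\phi}^2\lesssim\eta^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\kappa_B\le Q$, then by \cref{lem:ramp}(b) the gate $G_B$ removes all ray
particles of length at least $\ell_B$. Later gates change neither $B$ nor the
particles before it. If $\kappa_B=Q+1$, no gate changes $B$, and its length is at
most $Q$ by \eqref{eq:depth}.

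(b) The gates after $G_A$ commute with $P^{(A)}_{\ge\ell}$ and may be dropped. By
\cref{lem:ramp}(b), $P_{\ge\ell}(1-N_{\ell'})=0$ for $\ell'\le\ell$. For $\ell'>\ell$,
including $\ell'=\infty$,
\[
 \norm{P_{\ge\ell}(1-N_{\ell'})y}^2\le2\ip y{N_\ell y}+2\ip y{N_{\ell'}y}
 \le2\ip y{N_{\ge\ell}y}.
\]
The case $\ell'=\infty$ also covers a part $G'$ that ends before $A$. The gates
before $G_A$ are contractions that commute with $N^{(A)}_{\ge\ell}$, so they do not
increase its expectation.

(c) If $\ell_B=\ell$, then $\kappa_B\le\min\{2\ell,Q\}$. So $B$ is $\ell$-short, or $(B,A)$
is $\ell$-close for some ray particle $A$. Apply (b) with $P=P_{\ge1}$ for fixed
seeds, and then average over the seeds. This gives
\[
 \norm{\one[\ell_B=\ell]\,G_{<B}\phi}^2
 \le\frac{u_\ell}\alpha+\frac{2p_\ell}{\alpha^2}
   \Bigl\langle\phi,\sum_{A\ne B}N^{(A)}_{\ge1}\phi\Bigr\rangle
 \lesssim\frac1\alpha\Bigl(u_\ell+\frac{LQ^2p_\ell}{\gamma(Q)}\Bigr).
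\]
Now sum over $\ell$ and compare with \eqref{eq:eta}.
\end{proof}

\subsection{The commutation lemma}

\begin{lemma}[Commutation]
\label{lem:commute}
Every state $\psi$ of the ideal run satisfies $\norm{[G,\tU]\psi}\lesssim\eta$ and
$\norm{[G,\tC]\psi}\lesssim\eta$.
\end{lemma}

\begin{proof}
\emph{Extensions.} We may assume that the queried label is present, in a particle
$B$. The operator $\tU$ commutes with all controls and with the gates of the other
particles. So $[G,\tU]=G_{>B}[G_B,\tU]G_{<B}$. Different values of $\ell_B$ give
orthogonal subspaces, which $[G_B,\tU]$ preserves. The claim follows from
\cref{lem:ramp}(d) and \cref{lem:filter}(c).

\emph{Compressions.} We may assume that the queried label $x$ is absent or forms a
particle $A$ by itself. Let $G'$ be the filter that ignores $A$, both as a target
and as a control. It commutes with $\tC$. The difference $\Delta:=G-G'$ preserves
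label sets and vanishes when $x$ is absent. Hence
\[
 [G,\tC]=\Delta\ta^\dagger-\ta\Delta-\Delta\ta^\dagger\ta+\ta^\dagger\ta\Delta .
\]
It suffices to bound $\Delta\ta^\dagger\phi$ for $\phi\in\{\psi,\ta\psi\}$, and
$\ta\Delta\psi$. Both choices of $\phi$ are constant in the seeds and satisfy
\eqref{eq:census}.

Suppose that $A$ is present. Let $G''_{>A}$ be the product of the later gates,
computed as if $A$ were a ray particle, and put $H:=G''_{>A}-G'_{>A}$. Neither $H$
nor $G'_{>A}$ acts on the factor $\mathcal P_{\{x\}}$, and
$G_{>A}=G'_{>A}+HP^{(A)}$. We obtain two expressions:
\begin{align}
 \Delta&=-G_{>A}N^{(A)}_{\ell_A}G_{<A}+HP^{(A)}G_{<A},\label{eq:d1}\\
 \Delta&=-G'_{>A}N^{(A)}_{\ell_A}G_{<A}+HP^{(A)}G_AG_{<A}.\label{eq:d2}
\end{align}
We claim that, for fixed seeds and every vector $y$,
\begin{equation}
\label{eq:union}
 \norm{Hy}^2\le4\sum_{B\text{ after }A}\ \sum_{\ell\in\Sc}
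 \one[(B,A)\text{ is $\ell$-close}]\,\ip y{N^{(B)}_{\ge\ell}y}.
\end{equation}
The gates $G''_B$ and $G'_B$ differ only for control values at which $A$ lowers
$\ell_B$, say to $\ell$. In that case $(B,A)$ is $\ell$-close, and each of the two
gates has the form $1-N$ with $0\le N\le1$ and $N\le N_{\ge\ell}^{(B)}$. Let $G^\circ_B$
be the identity for these control values, and the common gate for all others.

Compare $G^\circ_{>A}$ with either of $G'_{>A}$ and $G''_{>A}$, gate by gate. Just
before $B$, let $y^\circ$ be the state in the circuit $G^\circ$, and let $y^\circ-e$ be
the state in the other circuit. Where the gates agree, the norm of $e$ does not
grow. Where they differ, $e$ becomes $(1-N)e+Ny^\circ$. By convexity in a spectral
decomposition of $N$,
\[
 \norm{(1-N)e+Ny^\circ}^2\le\norm e^2+\ip{y^\circ}{Ny^\circ}.
\]
Moreover $\ip{y^\circ}{N^{(B)}_{\ge\ell}y^\circ}\le\ip y{N^{(B)}_{\ge\ell}y}$, because the
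earlier gates are contractions that commute with $N^{(B)}_{\ge\ell}$. Summing over $B$
and using the triangle inequality proves \eqref{eq:union}.

For $\Delta\ta^\dagger\phi$ we use \eqref{eq:d1}. After $G_{<A}$, the particle $A$ is
still in the state $\ket+$. So the first term has norm $O(\eta)$, by
\cref{lem:ramp}(c) and \cref{lem:filter}(c). In the second term,
$\norm{P\ket+}^2=\alpha$. Apply \eqref{eq:union}, average over the seeds, and use
\eqref{eq:census}. Up to a constant, the squared norm is at most
\begin{equation}
\label{eq:second}
 \alpha\sum_{\ell\in\Sc}\frac{p_\ell}{\alpha^2}\cdot
 \frac{\alpha LQ^2}{\gamma(\ell)\gamma(Q)}\le\eta^2 .
\end{equation}

For $\ta\Delta\psi$ we use \eqref{eq:d2}. The map $\ta$ applies $\bra+$ to $A$ and then
averages over its seed, which is a contraction. The functional $\bra+$ commutes
with $G'_{>A}$ and $H$. Since $\norm{\bra+N_\ell}\le\sqrt\alpha/\gamma(\ell)$, the first
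term is again bounded by \cref{lem:filter}(c). In the second term,
$\bra+P^{(A)}G_AG_{<A}$ has norm at most $\sqrt\alpha$ and commutes with
$N^{(B)}_{\ge\ell}$ for every later $B$. So \eqref{eq:union} again gives the bound
\eqref{eq:second}.
\end{proof}

\subsection{From particles to databases}

A \emph{configuration} is a family of particles on disjoint label sets, without
seeds, in which each ray particle $\sigma_B$ has a \emph{root} $w_B\in M$. Let
configurations be orthonormal. Define a contraction $J$ from the ideal register to
their span, one particle at a time. For a cyclic particle, take the inner product
of the seed register with the constant function $1$. For a ray particle, the
amplitude of the root $w$ is the inner product with the normalized indicator of
the interval of $w$.

On configurations, let $\tU$ act as before and keep the roots. For $x$ absent from
$K$, let
\[
 \ta_x^\dagger\ket K:=\frac1{\sqrt n}\sum_{v\in[n]}\ket{K+v}.
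\]
Here $K+v$ has a new particle on $\{x\}$: a cyclic particle at $v$ if $v\in Z$, and a
ray particle with root $v$ if $v\in M$. The vector $\ket+\otimes1$ lies in the range
of $J^\dagger$, and $\tU$ commutes with $P$. So $J$ intertwines the two versions of
each of $\ta^\dagger$, $\ta$, $\tC$, and $\tU$.

The \emph{trail} of a ray particle $B$ is $w_B[|\sigma_B|-1]$. A configuration is
\emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] Different cyclic particles lie on different cycles. For each ray
particle $B$, the set $w_B[2Q]$ meets none of these cycles and contains the root of
no other ray particle.
\item[(G2)] Each ray particle $B$ has $|\sigma_B|\le\tau(w_B)$, and its trail avoids
$W(w_A)$ for all ray particles $A$ with $w_A<w_B$.
\end{enumerate}
Deleting a particle preserves goodness. To \emph{place} a configuration, leave the
cyclic particles where they are, and put each label $y$ of a ray particle $B$ at
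$f^{\sigma_B(y)}(w_B)$.

\begin{lemma}[Decoding]
\label{lem:decode}
Placement is an injection from good configurations to databases.
\end{lemma}

\begin{proof}
By (G1) and (G2), different labels receive different vertices. We recover the
configuration from the database.

The roots are exactly the occupied vertices of $M$ that are not of the form
$f^j(v)$ with $v$ occupied and $1\le j\le Q$. Indeed, every other vertex of a ray
particle has this form. If a root $w_B$ had this form, then $v$ would belong to a ray
particle, which by (G1) would be $B$ itself. Then $w_B$ would lie on a cycle of
length at most $2Q$. This gives $\tau(w_B)=0$, contrary to (G2).

An occupied vertex in the territory of some root belongs to the smallest such
root, and its position in that territory determines its position on the ray. The
remaining occupied vertices form the cyclic particles, one for each cycle that
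they meet.
\end{proof}

Let $V$ send good configurations to their placements and all others to zero. By
\cref{lem:decode} it is a contraction. We set
\[
 \Phi:=VJG .
\]

\begin{lemma}[Extensions are exact]
\label{lem:extend}
If $\psi$ is a state of the ideal run and $\chi:=JG\psi$, then $UV\chi=V\tU\chi$.
\end{lemma}

\begin{proof}
An extension does not affect (G1), so configurations violating (G1) contribute
zero to both sides. Consider any other configuration in the support of $\chi$. Its
roots are distinct, so on ray particles the order of seeds is the order of roots.
By \cref{lem:filter}(a), condition (G2) holds, and it continues to hold if one ray
particle grows by one position.

Suppose that the queried label is placed at $v$ and belongs to a ray particle $B$.
Then $f(v)$ is the next vertex of $W(w_B)$ and lies in no earlier territory. No
other particle occupies it: earlier ray particles stay in their territories,
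while later ray particles and cyclic particles avoid $W(w_B)$. If the queried
particle is cyclic, no other particle uses its cycle. In both cases $f(v)$ has a
label exactly when the successor position in the particle has one, and the labels
agree. The sets of unused labels also agree. So $U$ and $\tU$ act identically.
\end{proof}

\subsection{The cost of a new root}

Call a vertex $v$ \emph{unsafe} for a configuration $K$ if one of the following
holds.
\begin{enumerate}
\item[(i)] $v$ lies on the cycle of a cyclic particle, in $w_B[2Q]$ for a ray particle
$B$, or on a cycle in $Z$ that meets such a set.
\item[(ii)] $v\in M$ and $\tau(v)=0$.
\item[(iii)] $v\in M$ and $v[2Q]$ contains a root.
\item[(iv)] $v\in M$ and $W(v)$ meets a trail.
\item[(v)] $v\in M$ and $v[2Q]$ meets the cycle of a cyclic particle.
\end{enumerate}
If $K$ is good and $v$ is safe, then $K+v$ is good. Let $e(K)$ be the fraction of
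unsafe vertices. Adding a particle cannot decrease it. For a vector
$\chi=\sum_K\chi_K\otimes\ket K$, write $e(\chi):=\sum_Ke(K)\norm{\chi_K}^2$.

\begin{lemma}
\label{lem:unsafe}
If $\psi$ is a state of the ideal run, then $e(JG\psi)\lesssim\eta^2$.
\end{lemma}

\begin{proof}
The map $J$ cannot increase the weight of any configuration. So it suffices to
bound the expected fraction of each kind of vertex under the squared amplitudes
of $G\psi$.

Kind (i) contributes $O(Q^2/n)$, and kind (ii) at most $u_1$. For kind (iii), a
particle $B$ contributes at most $\Pr_v[v\in M,\ w_B\in v[2Q]]$. This depends only on
its seed and has mean at most $(2Q+1)/n$. Since $G$ is a contraction for fixed seeds,
the total is $O(Q^2/n)$.

For kind (iv), a ray particle with length in $[\ell,2\ell)$ contributes at most
$\Pr_v[v\in M,\ W(v)\cap w_B[2\ell]\ne\emptyset]$. This has mean $p_\ell/\alpha$ over the
seed. By \cref{lem:filter}(b) and \eqref{eq:census}, the total is
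$O\bigl(\sum_\ell LQ^2p_\ell/(\gamma(\ell)\gamma(Q))\bigr)$.

For kind (v), let $\beta$ be the diagonal one-particle operator that is zero on ray
particles and equals $\Pr_v[v\in M,\ v[2Q]\text{ meets }O]$ on particles on the cycle
$O$. A walk meets at most one cycle, so $\bar\beta:=\bra+\beta\ket+\le2Qz/n$. The
operator $\sum_B\beta^{(B)}$ commutes with $\tU$. As in the proof of
\cref{lem:census}, a compression raises the square root of its expectation by at
most $2\bar\beta^{1/2}$. Its expectation in $\psi$ is therefore at most $4Q^2\bar\beta$.

It remains to account for the filter. We have
$r_\ell(\dep)=1-\sum_{d=1}^{\ell-1}\frac{S(d+1)}{\gamma(\ell)}F_d$ and $\beta P=0$. By
\eqref{eq:proj}, $\norm{\beta^{1/2}F_dP}\le(\alpha\bar\beta)^{1/2}/S(d)$. Hence
\[
 \norm{\beta^{1/2}R_\ell^\dagger}\le\frac{\ell\,(\alpha\bar\beta)^{1/2}}{\gamma(\ell)}
 \le\Bigl(\frac{\bar\beta}\alpha\Bigr)^{1/2},
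 \qquad\text{so}\qquad
 (1-N_\ell)\beta(1-N_\ell)\le2\beta+\frac{2\bar\beta}\alpha N_\ell .
\]
The gates before and after a particle can be dropped as in \cref{lem:filter}(b).
By \eqref{eq:census}, kind (v) contributes $O(LQ^2\bar\beta)=O(LQ^3z/n)$.
\end{proof}

\begin{lemma}[Compressions are nearly exact]
\label{lem:compress}
Let $\norm\chi\le1$, and let $\chi$ be supported on configurations with at most $Q$
labels. Then $\norm{C_xV\chi-V\tC_x\chi}^2\lesssim e(\chi)+Q^2/n$, where $x$ is the
queried label.
\end{lemma}

\begin{proof}
The map $V$ preserves the presence of $x$. By monotonicity of $e$ and
Cauchy--Schwarz, $e(\ta\chi)\le e(\chi)$. In view of \eqref{eq:comp}, it is enough to
prove the same bound for $a^\dagger V\chi-V\ta^\dagger\chi$ and for $aV\chi-V\ta\chi$.

For the first, let $x$ be absent from $K$. If $K$ is not good, both $a^\dagger V$ and
$V\ta^\dagger$ send $\ket K$ to zero. Suppose that $K$ is good and has $k$ labels. The
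first map puts $x$ on each unused vertex with amplitude $(n-k)^{-1/2}$. The second
puts it with amplitude $n^{-1/2}$ on each $v$ for which $K+v$ is good. The squared
distance is $O(e(K)+Q/n)$. By \cref{lem:decode}, the differences for different $K$
are orthogonal.

For the second, consider first the configurations in which $x$ forms a particle by
itself. Their contribution at the placement of a good $K$ with $k$ labels is
\[
 \sum_v\Bigl(\frac{\one[K+v\text{ is good}]}{\sqrt{n-k}}-\frac1{\sqrt n}\Bigr)\chi_{K+v},
\]
and they contribute nowhere else. By Cauchy--Schwarz, the squared norm of this sum
is $O(e(K)+Q/n)\sum_v\norm{\chi_{K+v}}^2$. Now use $e(K)\le e(K+v)$ and sum over $K$.

Consider next the configurations in which $x$ shares its particle with another
label. On these $\ta$ is zero. Fix a database $D$ without $x$. Let $Y$ be the set of
vertices $v$ such that $D\cup\{(x,v)\}$ is the placement of a good configuration
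$K_v$ of this kind. The contribution at $D$ is
$(n-|D|)^{-1/2}\sum_{v\in Y}\chi_{K_v}$.

If $x$ is not at a root of $K_v$, then $v$ lies within $2Q$ steps after a vertex of
$D$. There are at most $2Q^2$ such $v$. Otherwise $v\in M$ and $W(v)$ contains a vertex
of $D$. For any $v'\in Y$, each vertex of $D$ lies on a trail or in a cyclic particle
of $K_{v'}$, so such a $v$ is unsafe for $K_{v'}$. Hence $|Y|\le2Q^2+n\,e(K_{v'})$ for
every $v'\in Y$. By Cauchy--Schwarz, the squared norm at $D$ is at most a constant
times $\sum_{v\in Y}\bigl(e(K_v)+Q^2/n\bigr)\norm{\chi_{K_v}}^2$. Summing over $D$
finishes the proof.
\end{proof}

\subsection{Proof of the coupling proposition}

\begin{proof}[Proof of \cref{prop:coupling}]
The map $\Phi$ sends the initial ideal state to the initial database state and
commutes with the algorithm's own unitaries. Let $E$ be a step of the database
run, let $\widetilde E$ be the corresponding ideal step, and let $\phi$ be the ideal
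state before it. Since $J\widetilde E=\widetilde EJ$,
\[
 E\Phi\phi-\Phi\widetilde E\phi
 =(EV-V\widetilde E)JG\phi-VJ[G,\widetilde E]\phi .
\]
The first term has norm $O(\eta)$ by \cref{lem:extend,lem:unsafe,lem:compress}, and
the second by \cref{lem:commute}. As $E$ is unitary, each of the at most $Q$ steps
increases the distance between the database state and the image of the ideal
state by $O(\eta)$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:finish}

We apply \cref{prop:coupling} twice: to $f$, and to a permutation with the same
ideal run.

\begin{proof}[Proof of \cref{thm:indist}]
Put $t:=T/640$. We may assume that $f$ is not a permutation and that $t\ge LQ^2$, as
otherwise the claim is trivial. Taking $c\le1$, we have $t\le\sqrt n$ and
$2Q\le\sqrt n$. For the territory system of \cref{lem:classical},
\[
 \eta^2\lesssim\frac Lt+\frac{L^2Q^2}{t^2}+\frac{Q^2}n+\frac{LQ^4}{tn}\lesssim\frac Lt .
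\]
So the error in \cref{prop:coupling} is at most $\delta_f=O(\sqrt{LQ^2/t})$.

Let $g$ agree with $f$ on $Z$ and be a single cycle on $M$. We give $g$ a territory
system with the same $Z$, so that $z=0$. If $|M|>2Q$, take $\tau\equiv Q+1$. Then
$u_\ell=0$ and $p_\ell\le4\alpha Q/n\le4\gamma(Q)/n$. If $|M|\le2Q$, take $\tau\equiv0$.
Then $p_\ell=0$ and $u_\ell=\alpha\le2Q/n$. In both cases $\eta^2\lesssim L^2Q^2/n$. So
the error for $g$ is at most $\delta_g=O(LQ^2/\sqrt n)=O(LQ^2/t)$.

The functions $f$ and $g$ have the same ideal run. Let $\psi$ be its final state, and
let $\Pi$ be the accepting projection. The contractions of \cref{prop:coupling}
commute with $\Pi$, so
\[
 \norm{\Pi\psi_f}\le\norm{\Pi\psi}+\delta_f,\qquad
 \norm{(1-\Pi)\psi_g}\le\norm{(1-\Pi)\psi}+\delta_g .
\]
As $\psi$ and $\psi_g$ are unit vectors, the second inequality gives
$\norm{\Pi\psi}^2\le\norm{\Pi\psi_g}^2+2\delta_g$. Therefore
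\[
 \norm{\Pi\psi_f}\le\norm{\Pi\psi_g}+\sqrt{2\delta_g}+\delta_f
 =\norm{\Pi\psi_g}+O\bigl(\sqrt{LQ^2/t}\bigr).
\]
By \cref{lem:db}, passing to the true oracles changes each acceptance probability
by $O(Q/\sqrt n)=O(LQ^2/t)$. Since $LQ^2/t=O(q^2\log(2q)/T)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Use two more queries to check the output, and accept if it is a collision. This
algorithm never accepts a permutation. Apply \cref{thm:indist} with $q+2$ queries
and square both sides.
\end{proof}

\begin{proof}[Proof of \cref{cor:main}]
For (a), let $T:=\lceil3Cq^2\log(2q)\rceil$. If $c'$ is small enough, then
\cref{thm:main} applies and shows that $f$ is not $T$-hard.

If the hypothesis of (a) fails, then $\sqrt n=\widetilde O(q^2)$. In case (b), $f$ has
at least $n/4$ disjoint colliding pairs. By the birthday bound, walker $0$ samples
both members of one of them within $O(\sqrt n)$ rounds with probability at least
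$3/4$. In case (c), it samples both members of a fixed collision within $3n$ rounds
with probability at least $1-2e^{-3}>3/4$.
\end{proof}

\section{Open Problems}
\label{sec:open}

\paragraph{Above the birthday threshold.}
For functions on which the all-scales algorithm needs much more than $\sqrt n$
rounds, we obtain only the quartic relation of \cref{cor:main}(c). Does the
quadratic relation hold there too? The obstacle is that one walk may run into the
start of another without producing a collision. Our ideal oracle has no such
events, and (G1) discards them.

\paragraph{Quantum instance optimality.}
We compare quantum algorithms with a classical one. We do not show that a single
\emph{quantum} algorithm is within a polylogarithmic factor of every
structure-aware quantum algorithm. A natural candidate combines variable-time
search with quantum claw finding between each pair of scales. Our filter is too
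strict for a matching lower bound, because it reserves a whole territory even for
a walk that has made only one step.

\paragraph{Beyond collisions.}
Our proof compares $f$ with a function that has no collisions at all. For targets
such as three-way collisions, an algorithm can learn from many ordinary collisions
before it succeeds. What is the largest quantum advantage for these problems when
the classical algorithm also knows the structure?

\appendix

\section{Deferred proof from \texorpdfstring{\cref{sec:reduction}}{Section 3}}
\label{app:db}

\begin{proof}[Proof of \cref{lem:db}]
We implement a query to $f^\pi$ with four permutation queries and two blank
registers $\mathsf A$ and $\mathsf B$. Query $\pi$ at $x$ into $\mathsf A$. If $\mathsf A$
holds $v$, query $\pi^{-1}$ at $f(v)$ into $\mathsf B$; if $\mathsf A$ is blank, make this
query at a fixed vertex. Apply the phase $\omega^{by}$ if $\mathsf A$ is not blank and
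$\mathsf B$ holds a label $y$. Then repeat the inverse query and the forward query.
With a true permutation this is exact. By \cref{thm:CM}, using the compressed
oracle instead changes the acceptance probability by $O(Q/\sqrt n)$.

Consider the compressed circuit with both registers initially blank. The two
compressions between the inverse lookups cancel, and $\mathsf B$ returns to blank. So
the middle part of the circuit is an operator $\Theta$ that applies
$C^{f(v)}\Omega_b^{f(v)}C^{f(v)}$ when $\mathsf A$ holds $v$, and the identity when
$\mathsf A$ is blank. The whole circuit is
\[
 C_x\Lambda_x\,(C_x\Theta C_x)\,\Lambda_xC_x .
\]
After the first $\Lambda_x$, either $\mathsf A$ is blank and $x$ is absent, or $\mathsf A$
holds $v$ and the database contains $(x,v)$. In the first case the bracket acts as
the identity, and so does $U_{x,b}$.

In the second case, fix $x$, $b$, and $v$; different values give orthogonal
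subspaces. Let $\phi$ be supported on databases of size at most $n/2$ that contain
the pair $(x,v)$. Then $\norm{a_x\phi}=O(n^{-1/2})\norm\phi$, so
$\norm{(C_x-1)\phi}=O(n^{-1/2})\norm\phi$. The same holds for $C^v$. If $f(v)\ne v$, then
$\Theta$ preserves the pair $(x,v)$, and both compressions $C_x$ in the bracket can
be dropped with error $O(n^{-1/2})$. If $f(v)=v$, the two compressions $C^v$ can be
dropped as well, leaving the phase $\omega^{bx}$.

Thus the bracket is within $O(n^{-1/2})$ of $U_{x,b}$, after which $\Lambda_x$ returns
$\mathsf A$ to blank. The circuit therefore agrees with $C_xU_{x,b}C_x$ up to error
$O(n^{-1/2})$ on every state of the database run. Summing over the $q$ queries
proves the lemma.
\end{proof}

\end{document}
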